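\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Schwartz}{\mathcal{S}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\bbE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}

\title[A short proof for the sprinkled NLS]{A short proof of well-posedness for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

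\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths, Killip, and Vi\c san that the cubic Schr\"odinger equation whose nonlinearity acts at the points of a Poisson process is almost surely globally well-posed in $H^1(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Borel measure on $\R$. The energy
\begin{equation}\label{energy}
E[\psi] := \tfrac12\int_\R |\psi'|^2\,dx + \tfrac12\int_\R |\psi|^4\,d\mu
\end{equation}
generates the evolution
\begin{equation}\label{NLS}\tag{NLS${}_\mu$}
i\p_t\psi = -\p_x^2\psi + 2|\psi|^2\psi\,d\mu,
\end{equation}
which formally preserves the mass $M[\psi]:=\int_\R|\psi|^2\,dx$ as well. To describe a wave that interacts with itself only at randomly placed impurities, Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} made the following choice of $\mu$, which they named the sprinkled nonlinearity.

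\begin{defn}
A random measure $\mu$ on $\R$ is a \emph{Poisson process of unit intensity} if, for disjoint bounded Borel sets $A_1,\dots,A_m$, the numbers $\mu(A_j)$ are independent and Poisson distributed with means $|A_j|$.
\end{defn}

Our purpose is to give a simpler proof of their main result, \cite[Theorem~1.2]{HKV}:

\begin{thrm}\label{t:main}
Let $\mu$ be a Poisson process of unit intensity and fix $\psi_0\in H^1(\R)$.\\
{\upshape(a)} With probability one, exactly one $\psi\in C(\R;H^1)$ obeys
\begin{equation}\label{Duhamel}
\psi(t) = e^{it\p_x^2}\psi_0 - 2i\int_0^t e^{i(t-\tau)\p_x^2}\Bigl[|\psi(\tau)|^2\psi(\tau)\,d\mu\Bigr]\,d\tau
\end{equation}
for all $t\in\R$, in the sense of tempered distributions.\\
{\upshape(b)} Both $M[\psi(t)]$ and $E[\psi(t)]$ are finite and independent of $t$.\\
{\upshape(c)} If $\psi_{n,0}\to\psi_0$ in $H^1$ and $\psi_n$ are the associated solutions, then
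\begin{equation}\label{continuity}
\lim_{n\to\infty}\bbE\Bigl[\,\sup_{|t|\leq T}\|\psi_n(t)-\psi(t)\|_{H^1}^p\Bigr]=0
\qtq{for all} T>0 \text{ and } 1\leq p<\infty.
\end{equation}
\end{thrm}

The difficulty is that the number of points in the intervals $I_k:=[k,k+1)$, $k\in\Z$, is almost surely unbounded. As a result, $E$ is not even finite on all of $H^1$. Following an idea of \cite{HKV}, we record the crowded intervals by means of a slowly varying majorant. We call $h:\R\to[0,\infty)$ an \emph{envelope} for $\mu$ if
\begin{equation}\label{envelope}
h \text{ is $1$-Lipschitz}\qtq{and} \mu(I_k)\leq h(x)\quad\text{for all $k\in\Z$ and $x\in I_k$},
\end{equation}
and we then write $X:=\{f\in H^1: hf\in L^2\}$. We will not need a topology on $X$. Theorem~\ref{t:main} is a consequence of the following deterministic statement.

\begin{thrm}\label{t:deterministic}
Suppose $\mu$ has an envelope $h$ and $\psi_0\in X$. Then \eqref{Duhamel} has exactly one solution $\psi\in C(\R;H^1)$. Its mass and energy are finite and conserved. If $\psi_{n,0}\in X$ converge to $\psi_0$ in both $H^1$ and $L^4(d\mu)$, then the associated solutions converge to $\psi$ in $C([-T,T];H^1)$ for every $T>0$.
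\end{thrm}

\subsection{Outline of the proof}
In \cite{HKV}, a weighted norm is carried through the whole argument. The measure is mollified and truncated, the resulting solutions are shown to be bounded and tight in the weighted space, and a frequency decomposition shows that they are Cauchy for short times, first in $L^\infty$ and then in $H^s$ for $s<1$. Multilinear estimates then give convergence of the potential energy. Continuous dependence requires a second argument of this kind.

None of these steps appears here. We use the weighted norm for a single purpose, uniqueness, and estimate it only on exact solutions. Two observations make this possible.

First, the weighted bound need not be built into the construction, because it holds automatically. Lemma~\ref{l:transport} shows that \emph{every} weakly continuous $H^1$ solution that starts in $X$ stays in $X$. We are therefore free to use approximations with no local conservation law for the mass. We take Galerkin approximations, which are global in time and conserve the true energy \eqref{energy}. The measure is never regularized.

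Second, the potential energy need not be shown to converge. Fatou's lemma gives an inequality, uniqueness turns it into a conservation law, and the conservation law turns weak convergence into strong convergence. Thus a single weak compactness statement, Lemma~\ref{l:compact}, yields existence, continuity in time, and continuous dependence.

Section~\ref{s:prelim} sets up the weak formulation and Section~\ref{s:det} proves Theorem~\ref{t:deterministic}. In Section~\ref{s:main}, two moment bounds complete the proof of Theorem~\ref{t:main}. Only textbook results are quoted.

\subsection{Summary of existing literature}
The closest work is \cite{HKV}. Although we use none of its lemmas, we borrow several of its ideas: a Lipschitz majorant of the point counts (our $h$ plays the role of the square root of the weight there), its propagation by the mass current, and the comparison of two solutions in $L^\infty$ through the dispersive estimate. The uniqueness argument in \cite[Proposition~3.1]{HKV} assumes that both solutions lie in the weighted space. Lemma~\ref{l:transport} removes that assumption, so that we obtain uniqueness in all of $C(\R;H^1)$. The paper \cite{HKV} also proves continuity in the weighted norm and convergence of mollified models. These results are not part of Theorem~\ref{t:main} and we do not revisit them.

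The soft arguments below are classical. For Galerkin's method and the construction of weak solutions by compactness, see Lions \cite{Lions} and Ginibre--Velo \cite{GV}. The derivation of conservation laws and strong continuity from uniqueness is explained in \cite[Chapter~3]{Cazenave}. It is also used in \cite{HKV}, after convergence of the potential energy has been established.

For finitely many points, the $H^1$ theory goes back to Adami and Teta \cite{AT}; see the survey \cite{Tentarelli}. Lee and Rout \cite{LR} treat a concentrated nonlinearity on the circle by taking weak limits of mollified problems. The methods of \cite{HKV} have since been applied to homogenization by Harrop-Griffiths and Ntekoume \cite{HN}, and to nonlinearities supported on hypersurfaces by Chen and Huang \cite{CH}.

\section{Preliminaries}\label{s:prelim}

In this section and the next, $\mu$ is a fixed measure with envelope $h$. We write $\ip fg=\int\bar fg\,dx$ and $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. Primes denote $x$-derivatives, and elements of $H^1$ are identified with their continuous representatives.

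The fundamental theorem of calculus gives
\[
\sup_{I_k}|f|^2\leq\int_{I_k}\bigl(|f|^2+2|f||f'|\bigr)\,dx.
\]
Summing over $k$, first as it stands and then after multiplying by $\mu(I_k)$, we get
\begin{gather}
\|f\|_{L^\infty}^2\leq\sum_{k\in\Z}\sup_{I_k}|f|^2\leq2\|f\|_{H^1}^2,\label{Sobolev}\\
\int_\R|f|^2\,d\mu\leq\int_\R h\,\bigl(|f|^2+2|f||f'|\bigr)\,dx\leq3\|hf\|_{L^2}\|f\|_{H^1}.\label{trace}
\end{gather}
In particular, $X\subseteq L^4(d\mu)$, so $E$ is finite on $X$. By \eqref{Sobolev}, a weakly convergent sequence in $H^1$ is uniformly bounded and converges at every point. As $h(x)\leq h(0)+|x|$, the Schwartz space $\Schwartz$ is contained in $X$ and embeds continuously in $L^1(d\mu)$.

For $\phi,f\in H^1$, we define
\[
B(\phi,f):=\ip{\phi'}{f'}+2\int_\R\bar\phi\,|f|^2f\,d\mu
\]
whenever the integral converges absolutely. This is so if $\phi,f\in X$, and also if $\phi\in L^1(d\mu)$, in which case
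\begin{equation}\label{B bound}
|B(\phi,f)|\leq\|\phi'\|_{L^2}\|f'\|_{L^2}+2\|\phi\|_{L^1(d\mu)}\|f\|_{L^\infty}^3.
\end{equation}
Dominated convergence shows that
\begin{equation}\label{B cont}
B(\phi,f_n)\to B(\phi,f)\qtq{whenever}\phi\in\Schwartz\text{ and }f_n\rightharpoonup f\text{ in }H^1.
\end{equation}

By a \emph{weak solution} we mean a weakly continuous (hence locally bounded) map $\psi:\R\to H^1$ such that
\begin{equation}\label{weak}
i\tfrac{d}{dt}\ip\phi{\psi(t)}=B(\phi,\psi(t))\quad\text{for all $t\in\R$}
\end{equation}
and all $\phi\in\Schwartz$. The right-hand side is continuous in $t$ by \eqref{B cont}, so \eqref{weak} is equivalent to its integrated form.

\begin{lem}\label{l:Duhamel}
A weakly continuous $\psi:\R\to H^1$ is a weak solution if and only if it obeys \eqref{Duhamel} with $\psi_0=\psi(0)$.
\end{lem}

\begin{proof}
Applying $e^{-it\p_x^2}$ and pairing with $\phi$, we see that \eqref{Duhamel} is equivalent to
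\[
i\tfrac d{dt}\ip{e^{it\p_x^2}\phi}{\psi(t)}=2\int_\R\overline{e^{it\p_x^2}\phi}\;|\psi(t)|^2\psi(t)\,d\mu\quad\text{for all $t\in\R$ and $\phi\in\Schwartz$},
\]
the right-hand side again being continuous in $t$. Fix $t_0$ and put $\tilde\phi=e^{it_0\p_x^2}\phi$, which is an arbitrary element of $\Schwartz$. As $e^{it\p_x^2}\phi$ is differentiable in $L^2$ and $\psi$ is weakly continuous, the product rule gives
\[
i\tfrac d{dt}\ip{e^{it\p_x^2}\phi}{\psi(t)}=i\tfrac d{dt}\ip{\tilde\phi}{\psi(t)}-\ip{\tilde\phi'}{\psi'(t_0)}\quad\text{at $t=t_0$},
\]
where each derivative exists if the other does. The claim follows.
\end{proof}

Our only information about limits of the potential energy will come from the next lemma.

\begin{lem}\label{l:Fatou}
If $f_n\rightharpoonup f$ in $H^1$, then $M[f]\leq\liminf M[f_n]$ and $E[f]\leq\liminf E[f_n]$. If, in addition, $M[f_n]\to M[f]$ and $E[f_n]\to E[f]<\infty$, then $f_n\to f$ in $H^1$.
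\end{lem}

\begin{proof}
Since $f_n\to f$ pointwise, Fatou's lemma gives $\int|f|^4\,d\mu\leq\liminf\int|f_n|^4\,d\mu$. Together with the weak lower semicontinuity of the $L^2$ norm, this proves the first claim. Under the additional hypotheses, it also yields
\[
\limsup_{n\to\infty}\|f_n\|_{H^1}^2=M[f]+2E[f]-\liminf_{n\to\infty}\int_\R|f_n|^4\,d\mu\leq\|f\|_{H^1}^2.
\]
Expanding $\|f_n-f\|_{H^1}^2$ now proves the second.
\end{proof}

\section{Deterministic well-posedness}\label{s:det}

We prove Theorem~\ref{t:deterministic} in the order uniqueness, existence, continuity. The first step is to show that no weak solution can leave $X$.

\begin{lem}\label{l:transport}
If $\psi$ is a weak solution with $\psi(0)\in X$, then for every $T>0$,
\begin{equation}\label{transport}
\sup_{|t|\leq T}\|h\psi(t)\|_{L^2}\leq\|h\psi(0)\|_{L^2}+2T\sup_{|t|\leq T}\|\psi'(t)\|_{L^2}<\infty.
\end{equation}
\end{lem}

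\begin{proof}
Let $J=(-R,R)$. We use the following standard fact \cite[\S5.9.2, Theorem~3]{Evans}: if $v\in L^2_{\rm loc}(\R;H^1_0(J))$ and $\p_tv\in L^2_{\rm loc}(\R;H^{-1}(J))$, then $v$ agrees at almost every time with an element of $C(\R;L^2(J))$, for which $\|v\|_{L^2}^2$ is locally absolutely continuous with derivative $2\Re\ip v{\p_tv}$.

The function $g(x)=\min\{h(x),(R-|x|)_+\}$ is $1$-Lipschitz and vanishes off $J$. Hence $v=g\psi$ is weakly continuous in $H^1_0(J)$. As $\mu(J)<\infty$, \eqref{Sobolev} and \eqref{B bound} show that $B(\cdot,\psi(t))$ is bounded on $H^1_0(J)$, locally uniformly in $t$. By density, the integrated form of \eqref{weak} holds for all $\phi\in H_0^1(J)$. Replacing $\phi$ by $g\phi$, we find that $\p_tv\in L^\infty_{\rm loc}(\R;H^{-1}(J))$, with $i\ip\phi{\p_tv}=B(g\phi,\psi)$. Thus the quoted fact applies, and by weak continuity $v$ is itself the continuous representative. Since $g^2|\psi'|^2$ and $g^2|\psi|^4$ are real,
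\[
\Bigl|\tfrac d{dt}\|g\psi\|_{L^2}^2\Bigr|=2\bigl|\Im B(g^2\psi,\psi)\bigr|
=4\Bigl|\Im\int_\R gg'\,\bar\psi\psi'\,dx\Bigr|\leq4\|g\psi\|_{L^2}\|\psi'\|_{L^2}
\]
for almost every $t$. Integrating this differential inequality gives \eqref{transport} with $g$ in place of $h$. As $R\to\infty$ we have $g\uparrow h$, and monotone convergence finishes the proof.
\end{proof}

\begin{prop}\label{p:unique}
Two weak solutions with the same initial data $\psi_0\in X$ coincide.
\end{prop}

\begin{proof}
Call them $\psi$ and $\tilde\psi$, let $u=\psi-\tilde\psi$, and fix $T>0$. By \eqref{trace} and \eqref{transport},
\[
K:=\sup_{|t|\leq T}\int_\R\bigl(|\psi(t)|^2+|\tilde\psi(t)|^2\bigr)\,d\mu<\infty.
\]
Subtract the two Duhamel formulas and pair with $\phi\in\Schwartz$. Using
\[
\bigl||a|^2a-|b|^2b\bigr|\leq\tfrac32\bigl(|a|^2+|b|^2\bigr)|a-b|
\qtq{and}
\|e^{it\p_x^2}\phi\|_{L^\infty}\leq|4\pi t|^{-\frac12}\|\phi\|_{L^1},
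\]
and taking the supremum over $\|\phi\|_{L^1}\leq1$, we obtain
\[
\|u(t)\|_{L^\infty}\leq K\int_0^t\frac{\|u(\tau)\|_{L^\infty}}{\sqrt{t-\tau}}\,d\tau\quad\text{for $0\leq t\leq T$}.
\]
Choose $\delta>0$ with $2K\sqrt\delta<1$. If $u$ vanishes on $[0,t_0]$, then the finite number $m=\sup\{\|u(t)\|_{L^\infty}:0\leq t\leq\min(t_0+\delta,T)\}$ satisfies $m\leq2K\sqrt\delta\,m$, so $m=0$. Finitely many such steps give $u=0$ on $[0,T]$. Negative times are treated in the same way.
\end{proof}

Uniqueness forces bounded sequences of approximate solutions to converge weakly. To state this precisely, fix a sequence $\phi_1,\phi_2,\dots$ that is dense in $\Schwartz$.

\begin{lem}\label{l:compact}
Let $u_n:\R\to H^1$ be weakly continuous, with $\sup_{n,t}\|u_n(t)\|_{H^1}<\infty$. Suppose that $u_n$ obeys \eqref{weak} for $\phi\in\{\phi_1,\dots,\phi_n\}$ and that $u_n(0)\to\psi_0$ in $H^1$, where $\psi_0\in X$. Then there is a weak solution $\psi$ with $\psi(0)=\psi_0$, and
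\begin{equation}\label{weak limit}
u_n(t_n)\rightharpoonup\psi(t)\text{ in $H^1$}\qtq{whenever}t_n\to t.
\end{equation}
\end{lem}

\begin{proof}
For each $j$, the functions $t\mapsto\ip{\phi_j}{u_n(t)}$, $n\geq j$, are uniformly bounded and, by \eqref{B bound}, uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, any subsequence has a further subsequence along which they converge locally uniformly for every $j$. A bounded sequence in $H^1$ converges weakly as soon as its pairings with all the $\phi_j$ converge. Hence \eqref{weak limit} holds along this subsequence, for some weakly continuous $\psi$ with $\psi(0)=\psi_0$.

By \eqref{B bound}, \eqref{B cont}, and bounded convergence, the integrated form of \eqref{weak} passes to the limit for each $\phi_j$. By density and \eqref{B bound}, it then holds for all $\phi\in\Schwartz$. So $\psi$ is a weak solution. Proposition~\ref{p:unique} shows that $\psi$ does not depend on the subsequence, and therefore the full sequence converges.
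\end{proof}

\begin{prop}\label{p:exist}
For each $\psi_0\in X$ there is a weak solution $\psi$ with $\psi(0)=\psi_0$. It conserves mass and energy; in particular,
\begin{equation}\label{H1 bound}
\sup_{t\in\R}\|\psi(t)\|_{H^1}^2\leq M[\psi_0]+2E[\psi_0]=\|\psi_0\|_{H^1}^2+\int_\R|\psi_0|^4\,d\mu.
\end{equation}
\end{prop}

\begin{proof}
Let $V_n\subseteq X$ be the complex span of $\psi_0,\phi_1,\dots,\phi_n$. We seek $u_n(t)\in V_n$ with
\begin{equation}\label{Galerkin}
i\ip\phi{\p_tu_n}=B(\phi,u_n)\quad\text{for all $\phi\in V_n$},\qquad u_n(0)=\psi_0.
\end{equation}
In an $L^2$-orthonormal basis of $V_n$, this is an ordinary differential equation whose right-hand side is a polynomial in the coordinates and their conjugates. It thus has a unique local solution. The choices $\phi=u_n$ and $\phi=\p_tu_n$ give
\[
\tfrac d{dt}M[u_n]=2\Im B(u_n,u_n)=0,\qquad
\tfrac d{dt}E[u_n]=\Re B(\p_tu_n,u_n)=\Re\bigl(i\|\p_tu_n\|_{L^2}^2\bigr)=0.
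\]
So $u_n$ exists for all time and $\|u_n(t)\|_{H^1}^2\leq M[\psi_0]+2E[\psi_0]$. Lemma~\ref{l:compact} now provides a weak solution $\psi$, and Lemma~\ref{l:Fatou} shows that
\begin{equation}\label{ineq}
M[\psi(t)]\leq M[\psi(0)]\qtq{and}E[\psi(t)]\leq E[\psi(0)]\quad\text{for all $t\in\R$}.
\end{equation}

By Proposition~\ref{p:unique}, every weak solution with initial data in $X$ arises in this way and so obeys \eqref{ineq}. By Lemma~\ref{l:transport}, this includes $t\mapsto\psi(t_0+t)$ for any $t_0\in\R$. Evaluating at $t=-t_0$ gives the reverse of both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deterministic}]
Let $\psi_{n,0}\in X$ converge to $\psi_0$ in $H^1$ and $L^4(d\mu)$, and let $\psi_n$ and $\psi$ be the weak solutions given by Proposition~\ref{p:exist}. By \eqref{H1 bound}, Lemma~\ref{l:compact} applies with $u_n=\psi_n$. Thus $\psi_n(t_n)\rightharpoonup\psi(t)$ whenever $t_n\to t$. Moreover,
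\[
E[\psi_n(t_n)]=E[\psi_{n,0}]\to E[\psi_0]=E[\psi(t)],
\]
and likewise for the mass. Lemma~\ref{l:Fatou} therefore gives
\begin{equation}\label{strong limit}
\psi_n(t_n)\to\psi(t)\text{ in $H^1$}\qtq{whenever}t_n\to t.
\end{equation}

For the constant sequence $\psi_{n,0}=\psi_0$, this says that $\psi\in C(\R;H^1)$. By Lemma~\ref{l:Duhamel} and Proposition~\ref{p:unique}, $\psi$ is the only solution of \eqref{Duhamel} in that class.

For a general sequence, let $t_n$ maximize $\|\psi_n(t)-\psi(t)\|_{H^1}$ over $[-T,T]$. Any subsequence has a further subsequence on which $t_n$ converges to some $t$. Along it, both $\psi_n(t_n)$ and $\psi(t_n)$ tend to $\psi(t)$, by \eqref{strong limit}. Hence the maxima tend to zero.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Now let $\mu$ be the Poisson process and write $N_k=\mu(I_k)$. All we will use is that the $N_k$ have a common distribution with finite moments. Define
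\[
h(x):=\sup_{k\in\Z}\,\bigl[N_k-\dist(x,I_k)\bigr]_+.
\]

\begin{lem}\label{l:moments}
Almost surely, $h$ is an envelope for $\mu$. Each fixed $f\in H^1$ almost surely belongs to $X$, and
\begin{equation}\label{moment}
\Bigl\|\int_\R|f|^4\,d\mu\Bigr\|_{L^p(d\bbP)}\leq4\|N_0\|_{L^p(d\bbP)}\|f\|_{H^1}^4\quad\text{for all $1\leq p<\infty$}.
\end{equation}
\end{lem}

\begin{proof}
At most $2N_0+2$ integers $k$ satisfy $\dist(x,I_k)<N_0$. As the $N_k$ are identically distributed, it follows that for every $x\in\R$,
\[
\bbE\bigl[h(x)^2\bigr]\leq\sum_{k\in\Z}\bbE\Bigl(\bigl[N_0-\dist(x,I_k)\bigr]_+^2\Bigr)\leq\bbE\bigl[(2N_0+2)N_0^2\bigr]=:C<\infty.
\]
In particular, $h(0)<\infty$ almost surely. Being a supremum of $1$-Lipschitz functions, $h$ is then finite everywhere and satisfies \eqref{envelope}. By Tonelli's theorem, $\bbE\|hf\|_{L^2}^2\leq C\|f\|_{L^2}^2$, so $f\in X$ almost surely. Finally, $\int|f|^4\,d\mu\leq\sum_kN_k\sup_{I_k}|f|^4$, and \eqref{moment} follows from Minkowski's inequality and \eqref{Sobolev}.
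\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (a) and (b) follow at once from Lemma~\ref{l:moments} and Theorem~\ref{t:deterministic}.

Before taking expectations, we check that the solution is measurable. The spaces $V_n$ are not random, and \eqref{Galerkin} involves $\mu$ only through the integrals of finitely many fixed functions. Solutions of ordinary differential equations depend continuously on such coefficients, so $u_n(t)$ is measurable. As $H^1$ is separable, its weak limit $\psi(t)$ is measurable too.

Now let $\psi_{n,0}\to\psi_0$ in $H^1$. Almost surely, all of these countably many functions lie in $X$. By continuity in time,
\[
D_n:=\sup_{|t|\leq T}\|\psi_n(t)-\psi(t)\|_{H^1}
\]
is a supremum over rational $t$ and hence a random variable. By \eqref{moment}, we have $\bbE\int|\psi_{n,0}-\psi_0|^4\,d\mu\to0$. So any subsequence has a further subsequence along which $\psi_{n,0}\to\psi_0$ in $L^4(d\mu)$ almost surely. Along it, $D_n\to0$ almost surely by Theorem~\ref{t:deterministic}. This shows that $D_n\to0$ in probability.

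On the other hand, \eqref{H1 bound} and \eqref{moment} give $\sup_n\bbE[D_n^{2p}]<\infty$. The variables $D_n^p$ are therefore uniformly integrable, and \eqref{continuity} follows.
\end{proof}

\end{document}
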